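# Counting zeros of holomorphic functions of exponential growth: arbitrary sets, several variables and the exact remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjöstrand's counting theorem estimates the number of zeros of a holomorphic function in a plane Lipschitz domain from an upper bound near the boundary and lower bounds at finitely many points. We prove a stronger inequality, with sharp constant 1, for arbitrary bounded Borel sets in $\mathbb C^n$. In one variable we determine the best possible remainder for all non-degenerate data, and we compute its leading term explicitly for smooth data. We also count common zeros of $n$ functions of $n$ variables.

## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb C^n$ be open, let $\Gamma\Subset\Omega$ be a Borel set, and put $\gamma=\partial\Gamma$. Fix a compact set $K\subset\Omega$, points $Z=\{z_1,\dots,z_N\}\subset K$ and numbers $\epsilon_j\ge0$.

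Subharmonic functions are always assumed locally integrable. The weight is $\phi=\phi_1-\phi_2$, where $\phi_1,\phi_2$ are subharmonic in $\Omega$, $\phi_1$ is finite on $Z$, and $\phi_2$ is finite. Put $\mu=\Delta\phi$ and let $\mu_+$ be its positive part.

A subharmonic function $\psi$ on $\Omega$ is **admissible** if
$$\psi\le\phi\ \text{ on }K,\qquad \psi(z_j)\ge\phi(z_j)-\epsilon_j\quad(1\le j\le N).$$
We want to estimate
$$D(\psi)=\Delta\psi(\Gamma)-\mu(\Gamma).$$

The main case is $\psi=h\log|u|$, with $h>0$ and $u$ holomorphic in $\Omega$. By the Poincaré–Lelong formula,
$$D(h\log|u|)=2\pi h\Big(\mathsf n_u(\Gamma)-\frac{\mu(\Gamma)}{2\pi h}\Big).$$
Here $\mathsf n_u(\Gamma)$ is the $(2n-2)$-dimensional volume of the zero set in $\Gamma$, counted with multiplicity. For $n=1$ it is the number of zeros.

### 1.2. Previous results

Let $n=1$. Hager [Ha] proved $D=O(\sqrt\epsilon)$ for smooth $\gamma$, $\phi\in C^2$, $\epsilon_j=\epsilon$, and points at spacing about $\sqrt\epsilon$. Hager and Sjöstrand [HS] allowed rougher weights, with logarithmic losses.

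The strongest result I know is Sjöstrand's [S1, Theorem 1.1]. It is also presented in [S2, Chapter 12] and is used, for example, in [Vo, Go]. It assumes that:

- $\Gamma$ is simply connected, and $\gamma$ is a Lipschitz graph with constant $C_0$ at a slowly varying scale $r(x)$;
- $\phi$ is continuous and subharmonic, and $h\log|u|\le\phi$, on $\tilde\gamma_r=\bigcup_{x\in\gamma}B(x,r(x))$;
- the $z_j$ are distributed along all of $\gamma$ at spacing comparable to $r$.

The conclusion, with unspecified constants depending on $C_0$, is
$$|D|\le C_2\Big(\mu(\tilde\gamma_r)+\sum_j\epsilon_j+\sum_j\int_{B(z_j,\,r(z_j)/4C_1)}\Big|\log\frac{|w-z_j|}{r(z_j)}\Big|\,d\mu(w)\Big).\tag{S}$$
The logarithmic terms disappear for suitably chosen $z_j$ [S1, Theorem 1.2]. Sjöstrand asks whether these results extend to several variables.

### 1.3. New results

Let $E$ be the radial fundamental solution, $-\Delta E=\delta_0$. For $n=1$, $E=-\frac1{2\pi}\log|z|$. Put $E_j=E(\cdot-z_j)$. Green functions are positive, have the same normalisation, and are extended by zero.

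**Theorem 1 (arbitrary sets, all dimensions).** Let $B_j\subset K$ be domains with $z_j\in B_j$, and let $G_j$ be the Green function of $B_j$ with pole $z_j$. Let $c_j\ge0$, and let $p$ be either $\max_jc_jG_j$ or $\sum_jc_jG_j$. If $p\ge1$ on $\gamma$, then every admissible $\psi$ satisfies
$$|D(\psi)|\le\sum_jc_j\epsilon_j+\int p\,d\mu_+.\tag{1}$$

For example, let $n=1$ and let $\phi$ be subharmonic near $K$. Suppose that the discs $\overline B(z_j,\rho_j)$ cover $\gamma$, and that $\overline B(z_j,R_j)\subset K$ with $R_j>\rho_j$. Let $M_j$ be the mean of $\phi$ over $\partial B(z_j,R_j)$. With $c_j=2\pi/\log(R_j/\rho_j)$, inequality (1) and Jensen's formula give
$$\boxed{\ \Big|\mathsf n_u(\Gamma)-\frac{\mu(\Gamma)}{2\pi h}\Big|\le\frac1h\sum_j\frac{\epsilon_j+M_j-\phi(z_j)}{\log(R_j/\rho_j)}\ }\tag{2}$$
The constant cannot be lowered. Take $\Gamma=\overline B(0,\rho)$, $z_1=0$, $\rho_1=\rho$, $R_1=h=1$, $\phi=0$, $\epsilon_1=\log(1/\rho)$ and $u=(z-\rho)/(1-\rho z)$. Both sides of (2) then equal 1.

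In Section 3 we deduce (S) from Theorem 1. We also give data for which Theorem 1 yields $O(\sqrt\epsilon)$ while the right side of (S) does not tend to zero.

The next result identifies the best possible bound. A **test function** is a function $\chi=s+\sum c_jE_j$ on $\mathbb C^n\setminus Z$, given together with its coefficients $c_j\ge0$, such that:

- $s$ is subharmonic on $\mathbb C^n$, and $\sigma=\Delta s$ is supported in $K$;
- $\chi$ is bounded below and vanishes outside a compact subset of $\Omega$.

Define
$$\mathcal R^\pm=\inf\Big\{\sum_jc_j\epsilon_j+\int(\chi\mp1_\Gamma)\,d\mu\ :\ \chi\text{ a test function},\ \chi\ge\pm1_\Gamma\Big\}.$$
We call the quantity being minimised the *cost* of $\chi$.

**Theorem 2 (the exact remainder).**

(a) Every admissible $\psi$ satisfies $\pm D(\psi)\le\mathcal R^\pm$.

(b) Let $n=1$ and let $\phi|_K$ be finite and continuous. Suppose that some admissible $\psi_0$ satisfies $\psi_0(z_j)>\phi(z_j)-\epsilon_j$ for all $j$. Then
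$$\lim_{h\to0}\ \sup\big\{\pm D(h\log|u|):\ u\in\mathcal O(\Omega),\ h\log|u|\text{ admissible}\big\}=\mathcal R^\pm.$$

If $\phi$ is subharmonic and all $\epsilon_j>0$, one can take $\psi_0=\phi$.

In Hager's regime we can evaluate $\mathcal R^\pm$. Let $S=\{|\operatorname{Im}w|<\pi/4\}$. For $L>0$ put $x_k=(k+\frac12)L$ and
$$f_L(w)=\frac12\sum_{k\ge0}\big(\tanh(w-x_k)+\tanh(w+x_k)\big),\qquad A(L)=\frac\pi4\sum_{k\in\mathbb Z}\operatorname{sech}^2(kL),$$
$$g(L)=\frac1\pi\sum_{k\ge0}\log\coth x_k,\qquad T(L)=\frac1{2\pi}\int_S\log|\coth w|\,|f_L'(w)|^2\,dx\,dy.$$
For $\tau,m>0$ define
$$\Lambda(\tau,m)=\inf_{L>0}\frac{\tau+mT(L)}{2g(L)}.$$

**Theorem 3 (the sharp constant for smooth data).** Let $\Gamma\subset\mathbb C$ be the interior of a smooth Jordan curve $\gamma$, and let $K$ be a compact neighbourhood of $\gamma$. Let $\phi\in C^2(\Omega)$ be subharmonic, with $\Delta\phi>0$ on $\gamma$. Suppose that the $z_j$ divide $\gamma$ into arcs of equal length $\ell$, and that $\epsilon_j=\epsilon=\tau\ell^2$ with $\tau>0$ fixed. Then
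$$\mathcal R^\pm=\ell\int_\gamma\Lambda(\tau,\Delta\phi)\,ds+o(\ell)\qquad(\ell\to0).\tag{3}$$
Moreover,
$$\Lambda(\tau,m)=\tfrac12mA(L)\quad\text{whenever}\quad\tau/m=A(L)g(L)-T(L).\tag{4}$$
We have $\Lambda\to\pi m/8$ as $\tau\to0$, and $\Lambda\sim\sqrt{2m\tau}$ as $\tau\to\infty$.

Thus Hager's order $\sqrt\epsilon/h$ is optimal. For densely placed points, the worst error in the number of zeros is asymptotically $(2\pi h)^{-1}\int_\gamma\sqrt{2\epsilon\Delta\phi}\,ds$. The upper bound holds for every $h$, and sharpness refers to the limit $h\to0$ taken first.

Theorem 1 answers Sjöstrand's question for one function of several variables. Our last result treats systems. Put $dd^c=\frac i\pi\partial\bar\partial$ and $\gamma_r=\{z:\operatorname{dist}(z,\gamma)\le r\}$.

**Theorem 4 (common zeros).** Let $\gamma_r\subset\Omega$, let $\phi$ be continuous and plurisubharmonic on $\Omega$, and let $F:\Omega\to\mathbb C^n$ be holomorphic with $h\log|F|\le\phi$ on $\gamma_r$. Let $\mathsf n_F(\Gamma)$ be the number of zeros of $F$ in $\Gamma$, with multiplicity.

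(a) If $h\log|F|\ge\phi-\epsilon$ on $\gamma$, then
$$\Big|h^n\mathsf n_F(\Gamma)-\int_\Gamma(dd^c\phi)^n\Big|\le(2^n-1)\int_{\gamma_r}\Big(dd^c\Big(\phi+\frac{n\epsilon}{r^2}|z|^2\Big)\Big)^n.\tag{5}$$

(b) Suppose that $h\le r^2$ and that $\phi$ is $C^2$ near $\gamma_r$, with real Hessian of norm at most $2M$. Suppose the lower bound in (a) is known only on a finite set $Z\subset\gamma$, and every point of $\gamma$ is within $\frac14e^{-M}\sqrt h\,e^{-\epsilon/h}$ of $Z$. Then (5) holds with $\epsilon+h$ in place of $\epsilon$.

For $n\ge2$, an exponentially small mesh is necessary in (b); see Section 6. The exact optimality statements of Theorems 2 and 3 are claimed only for $n=1$.

**Sources of the methods.** Our test functions are versions, with several poles, of Jensen and Arens–Singer potentials. Khabibullin and his collaborators use such potentials, together with duality, to describe zero sets of functions with a given majorant [KT, KM]. Their criteria concern weighted sums over zeros, up to an additive constant. One-sided approximation of an indicator function is familiar from the Erdős–Turán inequality [ET]. The extremal configuration in Theorem 3 is a periodic quadrature domain, which we construct by the classical Schwarz function method [Ri, AS]. Theorem 4 uses the gluing argument behind the Bedford–Taylor comparison principle [BT].

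## 2. Proofs of Theorem 1 and Theorem 2(a)

We begin with a form of the Poisson–Jensen formula.

**Lemma 5.** Let $\chi$ be a test function, and let $f$ be subharmonic in $\Omega$ and finite on $Z$. Then
$$\int\chi\,d(\Delta f)=\int f\,d\sigma-\sum_jc_jf(z_j),$$
and both integrals converge absolutely.

*Proof.* Since $\chi$ has compact support, $\chi=-E*\Delta\chi=\sum c_jE_j-E*\sigma$ as distributions. Hence the subharmonic functions $s$ and $-E*\sigma$ agree everywhere.

Choose an open set $\Omega'\Subset\Omega$ containing $K\cup\operatorname{supp}\chi$. By the Riesz decomposition, $f=H-E*\nu$ on $\Omega'$, where $\nu=\Delta f|_{\Omega'}$ and $H$ is harmonic. The numbers $E*\nu(z_j)$ are finite, so $\nu(Z)=0$. Since $E$ is bounded below on bounded sets, Tonelli's theorem gives
$$\int\chi\,d\nu=\sum_jc_jE*\nu(z_j)-\int E*\nu\,d\sigma.$$
The left side is $>-\infty$ and the right side is $<+\infty$, so both are finite. Finally, $\int H\,d\sigma-\sum c_jH(z_j)=\langle\Delta\chi,H\rangle=0$. ∎

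Applying the lemma to $\phi_1$ and $\phi_2$, we see that the cost of $\chi$ equals
$$\int\phi\,d\sigma-\sum_jc_ja_j\mp\mu(\Gamma),\qquad a_j:=\phi(z_j)-\epsilon_j.\tag{6}$$

*Proof of Theorem 2(a).* If $\chi\ge\pm1_\Gamma$ and $\psi$ is admissible, then
$$\pm\Delta\psi(\Gamma)\le\int\chi\,d(\Delta\psi)=\int\psi\,d\sigma-\sum c_j\psi(z_j)\le\int\phi\,d\sigma-\sum c_ja_j.$$
Now use (6). ∎

*Proof of Theorem 1.* First suppose that the $B_j$ have smooth boundaries and that $p>1$ on $\gamma$. Then $p$ is continuous with values in $[0,\infty]$.

Put $Q=\sum c_jE_j$. The functions $G_j-E_j$ and $-E_j$ are subharmonic on $\mathbb C^n$. Hence so are $-Q$ and $p-Q$, for either definition of $p$. Define
$$\chi^+=\max(1_\Gamma,p),\qquad\chi^-=\max(1-1_\Gamma,p)-1.$$
Near $\gamma$ both maxima equal $p$. Near any other point, each is the maximum of $p$ and a constant. Therefore $\chi^\pm-Q$ is subharmonic on $\mathbb C^n$.

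The functions $\chi^\pm$ are locally constant outside $K$ and vanish outside $K\cup\overline\Gamma$. So they are test functions, and
$$0\le\chi^\pm\mp1_\Gamma\le p.$$
Theorem 2(a) now gives (1).

In general, exhaust each $B_j$ by smooth domains containing $z_j$. The corresponding functions $p_k$ increase pointwise to $p$. Given $\eta>0$, the increasing open sets $\{(1+\eta)p_k>1\}$ cover the compact set $\gamma$, so one of them contains it. The first case gives (1) with a factor $1+\eta$. Let $\eta\to0$. ∎

## 3. Comparison with Sjöstrand's theorem

### 3.1. Theorem 1 implies (S)

In [S1] the weight is subharmonic only near $\gamma$ and is extended as a distribution. This fits our setting. Near a given compact subset of its domain of subharmonicity, write $\phi$ as a potential plus a harmonic function. Multiplying the harmonic part by a smooth cutoff produces a global weight of the form in Section 1.1. The number $\mu(\Gamma)$ does not depend on the extension, because the Laplacian of a compactly supported distribution has total mass zero.

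In [S1], each $z_j$ lies within $r_j/2C_1$ of a point $z_j^0\in\gamma$, where $r_j=r(z_j^0)$ and we may take $C_1\ge1$. As in the proof given there, "distributed along the boundary" means that $\gamma$ is covered by arcs $I_j\ni z_j^0$ of diameter $O(r_j)$ on which $r\asymp r_j$. For a small constant $\kappa$, put
$$B_j=B(z_j^0,\tfrac34r_j)\cup\{z:\operatorname{dist}(z,I_j)<\kappa r_j\}\Subset\tilde\gamma_r,\qquad K=\bigcup_j\overline{B_j}.$$

Since $B_j\supset B(z_j,r_j/4)$, a Harnack chain of bounded length gives $G_j\ge1/C$ on $I_j$. Comparison with a disc containing $B_j$ gives $G_j(w)\le\frac1{2\pi}\log(Cr_j/|w-z_j|)$ on $B_j$. Thus $p=C\max_jG_j$ is at least 1 on $\gamma$, and
$$p(w)\le C'\,1_{\tilde\gamma_r}(w)+C'\sum_j1_{B(z_j,\,r(z_j)/4C_1)}(w)\Big|\log\frac{|w-z_j|}{r(z_j)}\Big|.$$
So (1) implies (S).

### 3.2. A version without logarithms

Sjöstrand's averaging argument now applies to every $\Gamma$ and every $n$.

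**Corollary 6.** Suppose that $\gamma\subset\bigcup_jB(y_j,r_j)$ and $B(y_j,4r_j)\subset K$. There are sets $Y_j\subset B(y_j,r_j)$, independent of $\psi$ and of at least half the volume of these balls, such that whenever $z_j\in Y_j$ for all $j$, every admissible $\psi$ satisfies
$$|D(\psi)|\le C_n\sum_j\Big(r_j^{2n-2}\epsilon_j+\mu_+\big(B(y_j,4r_j)\big)\Big).$$
The constant $C_n$ depends only on $n$.

*Proof.* For $z_j\in B(y_j,r_j)$ take $B_j=B(z_j,3r_j)$. Choose $c_j$ so that $c_jG_j=1$ on $\partial B(z_j,2r_j)$. Then $c_j$ is a dimensional constant times $r_j^{2n-2}$, and $c_jG_j\ge1$ on $B(y_j,r_j)$.

For fixed $w$, the integral of $G_j(w)$ with respect to $z_j$ is $O(r_j^2)$. By Fubini, the mean of $\int c_jG_j\,d\mu_+$ over $z_j\in B(y_j,r_j)$ is $O(\mu_+(B(y_j,4r_j)))$. Apply Markov's inequality, discard the null set where $\phi=-\infty$, and use (1). ∎

### 3.3. A gain in order of magnitude

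Let $\phi=|\operatorname{Im}z|$, so that $\mu=2\,dx$ on $\mathbb R$. Take $\Gamma=B(0,1)$, $K=\{\frac12\le|z|\le2\}$ and $\epsilon_j=\epsilon$. Let $Z$ be a fixed finite set containing $\pm i$ but not $1$.

Any use of (S) requires $r(1)\gtrsim\operatorname{dist}(1,Z)$. Hence $\mu(\tilde\gamma_r)$ stays bounded below as $\epsilon\to0$.

Theorem 1 gives $|D|=O(\sqrt\epsilon)$, the Erdős–Turán rate, using only the two points $\pm i$. For small $t$ take
$$B_\pm=\{\tfrac12<|z|<2,\ \pm\operatorname{Im}z>0\}\cup B(1,t)\cup B(-1,t).$$
Hopf's lemma for the fixed half-annulus gives $G_+\ge c\operatorname{Im}z$ on the upper unit semicircle. Harnack's inequality in $B(\pm1,t)$ then gives $G_+\ge c't$ on the whole closed semicircle. Comparison with the half-plane $\operatorname{Im}z>-t$ gives $G_+\le Ct$ on $\mathbb R$. The symmetric statements hold for $G_-$.

Take $c_\pm=1/(c't)$. On $\mathbb R$, the function $p$ is bounded uniformly in $t$ and supported in two intervals of length $2t$. So $|D|\le C(\epsilon/t+t)$, and we choose $t=\sqrt\epsilon$.

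## 4. Proof of Theorem 2(b)

Fix a sign, put $J(\psi)=\pm\Delta\psi(\Gamma)$, and let $\lambda<\mathcal R^\pm\pm\mu(\Gamma)$ be a real number. Let $\mathcal S$ be the convex cone of finite sums $\sum t_k\log|u_k|$, where $t_k>0$ and each $u_k\in\mathcal O(\Omega)$ has only isolated zeros, none in $Z$.

**Claim.** Some $\psi\in\mathcal S$ satisfies $\psi<\phi$ on $K$, $\psi(z_j)>a_j$ for all $j$, and $J(\psi)>\lambda$.

The claim proves the theorem. Indeed, put $u=\prod_ku_k^{\lceil t_k/h\rceil}$. Then $h\log|u|\le\psi+Ch$ on $K$. As $h\to0$, we have $h\log|u(z_j)|\to\psi(z_j)$ and $J(h\log|u|)\to J(\psi)$. The lower semicontinuous function $\phi-\psi$ has a positive minimum on $K$. So for all small $h$, the function $h\log|u|$ is admissible and $J(h\log|u|)>\lambda$. Together with (a), this gives (b).

*Proof of the claim.* Suppose it fails. Consider
$$\mathcal C=\big\{(f,b,t)\in C(K)\times\mathbb R^N\times\mathbb R:\ \exists\,\psi\in\mathcal S,\ \ \psi<f\text{ on }K,\ \ \psi(z_j)>b_j,\ \ J(\psi)>t\big\}.$$
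This is a nonempty open convex cone that does not contain $(\phi,a,\lambda)$. By the Hahn–Banach and Riesz theorems, there is a nonzero functional
$$(f,b,t)\mapsto\int f\,d\sigma-\sum c_jb_j-\theta t$$
which is nonnegative on $\mathcal C$ and satisfies
$$\int\phi\,d\sigma-\sum c_ja_j\le\theta\lambda.\tag{7}$$

The set $\mathcal C$ is stable under increasing $f$ and decreasing $b_j$ or $t$. Hence $\sigma\ge0$, $c_j\ge0$ and $\theta\ge0$. Put $\xi=\sigma-\sum c_j\delta_{z_j}$. Letting continuous functions $f$ decrease to $\psi$ on $K$, we obtain
$$\int\psi\,d\xi\ge\theta J(\psi)\qquad(\psi\in\mathcal S).\tag{8}$$

Define
$$\chi(w)=\frac1{2\pi}\int\log|z-w|\,d\xi(z)=-E*\sigma(w)+\sum c_jE_j(w).$$
Taking $\psi=\log|\cdot-w|$ in (8) shows that $\chi\ge\pm\theta1_\Gamma$ off $Z$.

Next we show that $\chi$ has compact support in $\Omega$. If $v\in\mathcal O(\Omega)$ has no zeros, then (8) applied to $\pm\log|v|$ gives $\int\log|v|\,d\xi=0$. In particular, $\xi$ annihilates the real part of every function in $\mathcal O(\Omega)$. For $w_0\notin\Omega$ and $w$ near $w_0$, we have, uniformly for $z\in K$,
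$$\log|z-w|=\log|z-w_0|-\operatorname{Re}\sum_{k\ge1}\frac{(w-w_0)^k}{k(z-w_0)^k}.$$
Thus $\chi=0$ near $w_0$. Expansion in powers of $z/w$ likewise gives $\chi=0$ near infinity. So $\chi$ is a test function.

Suppose that $\theta=0$. Since $\xi$ annihilates constants and the functional is nonzero, some $c_j$ is positive. Lemma 5 and (7) then give
$$0\le\int\chi\,d(\Delta\psi_0)=\int\psi_0\,d\sigma-\sum c_j\psi_0(z_j)<\int\phi\,d\sigma-\sum c_ja_j\le0,$$
which is impossible.

We may therefore normalise $\theta=1$. Then $\chi\ge\pm1_\Gamma$, and by (6) and (7) its cost is at most $\lambda\mp\mu(\Gamma)<\mathcal R^\pm$. This contradicts the definition of $\mathcal R^\pm$. ∎

## 5. Proof of Theorem 3

### 5.1. The periodic model

Write $z=x+iy$.

**Lemma 7.**

1. $f_L$ maps $S$ conformally onto $W_L=\{|y|<\beta_L(x)\}$, where $\beta_L$ is positive, 1-periodic, and smooth in $(L,x)$.
2. The function $P_L=\sum_{k\in\mathbb Z}G_{W_L}(\cdot,k)$ is at least $g(L)$ on $\mathbb R$. Its integral over a period cell of $W_L$ is $T(L)$.
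3. There is a continuous function $V_L:\mathbb C\to[0,\infty]$ which is 1-periodic, even in $y$, nonincreasing in $|y|$, and zero outside $W_L$, such that
$$\Delta V_L=1_{W_L}-A(L)\sum_k\delta_{k+1/2},\qquad V_L(0)=A(L)g(L)-T(L)>0.$$
4. As $L\to\infty$, $A(L)\to\pi/4$ and $V_L(0)\to0$. As $L\to0$, $LA(L)\to\pi/2$ and $L^2V_L(0)\to\pi^2/32$.

*Proof.* We drop the subscript $L$.

(1) The meromorphic function $f$ is odd, real on $\mathbb R$, and $i\pi$-periodic. Telescoping gives $f(w+L)=f(w)+1$. Hence $f(kL)=k$ and $f(x_k)=k+\frac12$.

On $\overline S$ we have
$$\operatorname{Re}\cosh^2w=\tfrac12\big(1+\cosh(2\operatorname{Re}w)\cos(2\operatorname{Im}w)\big)>0.$$
So $f'=\frac12\sum_{k\in\mathbb Z}\operatorname{sech}^2(w-x_k)$ has positive real part there. It follows that $f$ is injective on the convex set $\overline S$ and maps its two edges to smooth periodic graphs. These graphs are complex conjugate. The upper edge maps into $y>0$, because $\operatorname{Im}\tanh>0$ on it.

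(2) Since $\tanh$ maps $S$ conformally onto the unit disc,
$$P(f(w))=\frac1{2\pi}\sum_k\log|\coth(w-kL)|.$$
On $(0,L)$ this function is convex and symmetric about $L/2$. Its minimum is therefore its value $g$ at $L/2$. By periodicity, the integral of $P$ over a cell equals $\int_WG_W(\cdot,0)\,dx\,dy$, which is $T$ by a change of variables.

(3) Define a meromorphic function $\Sigma$ near $\overline W$ by
$$\Sigma(f(w))=f(w+i\pi/2)=f(w-i\pi/2).$$
On the edges of $S$ we have $\bar w=w\mp i\pi/2$. Hence $\Sigma(z)=\bar z$ on $\partial W$. Also $\Sigma(\bar z)=\overline{\Sigma(z)}$ and $\Sigma(z+1)=\Sigma(z)+1$.

Since $\tanh(w+i\pi/2)=\coth w$, the only poles of $\Sigma$ in $\overline W$ are the points $k+\frac12$. They are simple, with residue $\frac12f'(x_k)=A/\pi$. The residues are real, so
$$V(z)=\frac14\Big(|z|^2-2\operatorname{Re}\int_0^z\Sigma(\zeta)\,d\zeta\Big)+\text{const}$$
is single-valued on $\overline W$. It is even in $y$, and $\partial_zV=\frac14(\bar z-\Sigma)$.

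Thus $\nabla V$ is periodic and vanishes on $\partial W$. By evenness, $V$ has the same constant value on both boundary curves. Normalise this value to be zero and extend $V$ by zero. The extension is periodic, is $C^1$ across $\partial W$, and has the stated Laplacian.

In $W\cap\{y>0\}$, the derivative $V_y$ is harmonic and periodic. Its boundary values are zero except at the poles. Near a pole $b$,
$$V_y=-\frac{Ay}{2\pi|z-b|^2}+o(1).$$
The maximum principle gives $V_y<0$ in $W\cap\{y>0\}$. Hence $V$ is positive in $W$ and nonincreasing in $|y|$.

Finally,
$$V=A\sum_kG_W(\cdot,k+\tfrac12)-\int_WG_W(\cdot,x+iy)\,dx\,dy,$$
because the difference of the two sides is harmonic, periodic and zero on $\partial W$. Evaluating at $0$ gives $V(0)=Ag-T$.

(4) As $L\to\infty$, we have $A\to\pi/4$, $g\to0$ and $0<V(0)\le Ag$.

As $L\to0$, convergence of Riemann sums gives $Lf'\to1$ uniformly on $\overline S$, together with
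$$LA\to\frac\pi2,\qquad Lg\to\frac1\pi\int_0^\infty\log\coth x\,dx=\frac\pi8.$$
Also $L^2T\to\int_SG_S(\cdot,0)\,dx\,dy=\frac12(\pi/4)^2$. Therefore $L^2V(0)\to\pi^2/16-\pi^2/32=\pi^2/32$. ∎

By continuity in $L$, the number $V_L(0)$ takes every positive value.

### 5.2. The upper bound

Use coordinates $(s,t)$ near $\gamma$, where $s$ is positively oriented arclength, $t$ is signed distance (positive in $\Gamma$), and $z_j=(j\ell,0)$. Fix $\eta>0$ and a smooth function $L:\gamma\to(0,\infty)$. For small $\ell$ put
$$W=\{|t|<\ell\,\beta_{L(s)}(s/\ell)\}\subset K,\qquad c_j=\frac{1+\eta}{2g(L(z_j))},\qquad p=\sum_jc_jG_W(\cdot,z_j).$$
Let $\omega$ be the continuous function that is harmonic in $W$ and equals $1_\Gamma$ outside $W$. We shall use $\chi^\pm=p\pm\omega$.

**Rescaling.** Take any sequence $\ell\to0$ and sample points $z_j\to z_*\in\gamma$. Translate $z_j$ to $0$, rotate its tangent to the positive real direction, and dilate by $1/\ell$. Then $W$ converges locally smoothly to $W_{L_*}$, where $L_*=L(z_*)$, and the sample points converge to the integers. We claim that
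$$\omega\to\omega_*,\qquad p\to c_*P_{L_*},\qquad c_*=\frac{1+\eta}{2g(L_*)}.\tag{9}$$
Here $\omega_*$ is the harmonic measure of the upper boundary of $W_{L_*}$. The convergence is locally uniform after the logarithmic poles are subtracted.

To prove this, let $E^0$ be $E$ times a smooth cutoff equal to 1 near $0$ and supported in a sufficiently small fixed disc. In the original coordinates put
$$p_1=p-\sum_jc_jE^0\big((z-z_j)/\ell\big).$$
Then $p_1=0$ on $\partial W$ and $|\Delta p_1|\le C\ell^{-2}$ in $W$. In $W$ we also have $\Delta(t^2)\ge1$ and $|t|\le C\ell$. The maximum principle therefore bounds $p_1$ independently of $\ell$.

After rescaling, $p_1$ and $\omega$ are bounded, have bounded Laplacians, and have constant values on uniformly smooth boundary curves. They are thus equicontinuous up to the boundary. Every subsequential limit is a bounded solution of the corresponding Dirichlet problem in $W_{L_*}$. Such a solution is unique, since $W_{L_*}$ lies in a strip. This proves (9).

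**The functions $\chi^\pm$ are test functions.** On $\mathbb R$ we have $\omega_*=\frac12$ by symmetry, and $c_*P_{L_*}\ge(1+\eta)/2$ by Lemma 7. The sequence in (9) was arbitrary. So for small $\ell$,
$$p\ge\max(\omega,1-\omega)\quad\text{on }\gamma.$$
The minimum principle in the two components of $W\setminus\gamma$ gives $\chi^\pm\ge\pm1_\Gamma$ everywhere.

Near $\partial W$, the function $\chi^\pm\mp1_\Gamma$ is continuous, nonnegative, harmonic in $W$ and zero outside $W$. It is therefore subharmonic there. Hence $\chi^\pm$ is a test function.

**The cost.** Divide $W$ into the cells $W^j=W\cap\{|s-j\ell|\le\ell/2\}$. The function $\omega_*-1_{\{y>0\}}$ is odd in $y$. So (9) and Lemma 7 give, uniformly in $j$,
$$c_j\epsilon_j+\int_{W^j}\big(p\pm(\omega-1_\Gamma)\big)\,d\mu=\ell^2\Big(c_j\big(\tau+\Delta\phi(z_j)\,T(L(z_j))\big)+o(1)\Big).$$
Summing over $j$, we obtain
$$\limsup_{\ell\to0}\frac{\mathcal R^\pm}\ell\le(1+\eta)\int_\gamma\frac{\tau+\Delta\phi\;T(L(s))}{2g(L(s))}\,ds.$$
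Choose a step function $L(s)$ that nearly minimises the integrand, and smooth it on short intervals. Letting the errors and $\eta$ tend to zero gives
$$\limsup_{\ell\to0}\frac{\mathcal R^\pm}{\ell}\le\int_\gamma\Lambda(\tau,\Delta\phi)\,ds.\tag{10}$$

### 5.3. The lower bound

Divide $\gamma$ into finitely many arcs $I$. For each, choose $m_I,L_I>0$ such that $\Delta\phi\ge m_I$ near $\overline I$ and $m_IV_{L_I}(0)<\tau$. We show that
$$\liminf_{\ell\to0}\frac{\mathcal R^\pm}\ell\ge\frac12\sum_I|I|\,m_IA(L_I).\tag{11}$$

**Truncation.** Fix $I$ and write $V=V_{L_I}$, $A=A(L_I)$. Choose positive integers $q,M$ with $q^2/2>V(0)$ and $M>2q+1$; we use the same ones for all arcs. Define
$$U=\begin{cases}\min(V,\ x_+^2/2),&x\le q,\\ V,&q\le x\le M-q,\\ \min(V,\ (M-x)_+^2/2),&x\ge M-q.\end{cases}$$
The formulas agree near the two joining lines. The function $U$ is even in $y$, has compact support in $\{0\le x\le M\}$, and satisfies $0\le U\le V$. The inequality $\Delta U\le1$ holds because a minimum of superharmonic functions is superharmonic.

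The signed measure $\lambda=\Delta U$ has total mass zero and is even in $y$. Its restriction to the real axis is nonpositive and includes $M-2q$ atoms of mass $-A$. Hence
$$\lambda(\{y>0\})=-\lambda(\{y\ge0\})=-\tfrac12\lambda(\{y=0\})\ge\tfrac12(M-2q)A.$$
Fix the sign in (11). We can choose a small $a>0$ such that $|\lambda|$ does not charge the line $y=\mp a$ and
$$\mp\lambda(\{y>\mp a\})\ge\tfrac12(M-2q-1)A.\tag{12}$$

**Placing copies along $\gamma$.** Split the sample points in $I$ into consecutive blocks of $M+1$ points, discarding a bounded number at the ends. For a block starting at $z_j$, with unit tangent $e_j\in\mathbb C$ there, put
$$v_j(z)=m_I\ell^2\,U(\zeta),\qquad\zeta=\frac{z-z_j}{\ell e_j}\mp ia.$$
As $\ell\to0$, in the coordinate $\zeta$, the domain $\Gamma$ converges locally to $\{y>\mp a\}$. The nearby sample points converge to the points $k\mp ia$, $k\in\mathbb Z$. Both statements are uniform in $j$.

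For small $\ell$ the supports of the $v_j$ are disjoint. Also $v_j<\tau\ell^2$ on $Z$, because
$$m_IU(k\mp ia)\le m_IV(0)<\tau.$$
Moreover $v_j\ge0$ and $\Delta v_j\le m_I\le\Delta\phi$ near its support. Thus $\psi=\phi-\sum v_j$, summed over all blocks of all arcs, is subharmonic and admissible.

By (12), each block contributes at least
$$m_I\ell^2\big(\tfrac12(M-2q-1)A-o(1)\big)$$
to $\pm D(\psi)$. The arc $I$ contains $|I|/((M+1)\ell)+O(1)$ blocks. Apply Theorem 2(a), let $\ell\to0$, and then let $M\to\infty$. This proves (11).

### 5.4. Conclusion

If $mV_L(0)=\tau'$, then Lemma 7 gives
$$\tfrac12mA(L)=\frac{\tau'+mT(L)}{2g(L)}\ge\Lambda(\tau',m).\tag{13}$$
Given $0<\tau'<\tau$, choose $L_I$ with $m_IV_{L_I}(0)=\tau'$. The right side of (11) is then at least $\sum|I|\Lambda(\tau',m_I)$.

The function $\Lambda$ is finite and concave on $(0,\infty)^2$, hence continuous. Refine the partition, let $m_I$ approach $\min_{\overline I}\Delta\phi$, and let $\tau'\uparrow\tau$. Together with (10), this proves (3).

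For (4), apply (10) and (11) to $\phi=m|z|^2/4$. They give $\Lambda(\tau,m)\ge\frac12mA(L)$ for every $\tau>mV_L(0)$. Let $\tau\downarrow mV_L(0)$ and combine this with (13).

Finally, by Lemma 7, any solution $L$ of $mV_L(0)=\tau$ tends to $\infty$ as $\tau\to0$, and to $0$ as $\tau\to\infty$. The two asymptotic formulas for $\Lambda$ follow from (4) and Lemma 7(4). ∎

## 6. Proof of Theorem 4

For a continuous plurisubharmonic (psh) function $v$, let $\mathrm{MA}(v)=(dd^cv)^n$. This is a positive measure that depends locally on $v$ [BT]. We use a standard consequence of Stokes' theorem: if two continuous psh functions on an open set agree outside a compact subset, then their measures give that subset the same mass.

**Lemma 8.** Let $\phi,\psi$ be continuous and psh on $\Omega$, with $\psi\le\phi$ on $\gamma_r$ and $\psi\ge\phi-\epsilon$ on $\gamma$. Suppose that $\phi-t|z|^2$ is psh for some $t>\epsilon/r^2$. Then
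$$|\mathrm{MA}(\psi)(\Gamma)-\mathrm{MA}(\phi)(\Gamma)|\le\mathrm{MA}(\phi)(\gamma_r).$$

*Proof.* Let $X=\{z\in\mathbb C^n:\operatorname{dist}(z,\gamma)\ge r\}$. The function
$$|z|^2-\operatorname{dist}(z,X)^2=\sup_{a\in X}\big(2\operatorname{Re}\langle z,a\rangle-|a|^2\big)$$
is convex. Hence $\tilde\phi=\phi-t\operatorname{dist}(\cdot,X)^2$ is psh. We have $\tilde\phi=\phi\ge\psi$ on $\partial X$, and $\tilde\phi\le\phi-tr^2<\psi$ on $\gamma$.

Put $\Psi=\max(\psi,\tilde\phi)$ on $\Omega\setminus X$ and $\Psi=\phi$ on $\Omega\cap X$. By the gluing lemma, $\Psi$ is continuous and psh.

Since $\Psi=\psi$ near $\gamma$, locality and Stokes' theorem in the interior of $\Gamma$ give $\mathrm{MA}(\Psi)(\Gamma)=\mathrm{MA}(\psi)(\Gamma)$. Since $\Psi=\phi$ outside $\gamma_r$, the positive measures $\mathrm{MA}(\Psi)$ and $\mathrm{MA}(\phi)$ agree there and give $\gamma_r$ the same mass. Their values on $\Gamma$ therefore differ by at most that mass. ∎

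*Proof of (a).* The map $F$ has no zeros on $\gamma$. Its zeros in $\Gamma$ thus form a compact analytic set, which is finite.

Choose $0<\eta<\min_\gamma|F|$ with $h\log\eta<\min_{\gamma_r}\phi$. Let $\Theta$ be a smooth radial psh function on $\mathbb C^n$ equal to $\log|w|$ for $|w|\ge\eta/2$. Then $\mathrm{MA}(\Theta)$ is a probability measure supported in $\overline B(0,\eta/2)$.

The smooth psh function $\psi=h\,\Theta\circ F$ satisfies $\psi\le\phi$ on $\gamma_r$ and $\psi\ge\phi-\epsilon$ on $\gamma$. The map $F:\Gamma\cap\{|F|<\eta\}\to B(0,\eta)$ is proper, of degree $\mathsf n_F(\Gamma)$. Hence
$$\mathrm{MA}(\psi)(\Gamma)=h^n\mathsf n_F(\Gamma).$$

Consider the polynomials
$$P(t)=\mathrm{MA}(\psi+t|z|^2)(\Gamma)-\mathrm{MA}(\phi+t|z|^2)(\Gamma),\qquad Q(t)=\mathrm{MA}(\phi+t|z|^2)(\gamma_r).$$
Put $\kappa=\epsilon/r^2$. Lemma 8 and continuity give $|P(t)|\le Q(t)$ for $t\ge\kappa$. The terms of degree $n$ in $P$ cancel, so its $n$-th finite difference vanishes:
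$$P(0)=\sum_{k=1}^n(-1)^{k-1}\binom nkP(k\kappa).$$
Since $Q$ is nondecreasing for $t\ge0$, we get $|P(0)|\le(2^n-1)Q(n\kappa)$. This is (5). ∎

*Proof of (b).* For $z_j\in Z$, let $H_j$ be a complex affine function whose real part is the first-order Taylor polynomial of $\phi$ at $z_j$. Then $|\phi-\operatorname{Re}H_j|\le M|z-z_j|^2$ on $B(z_j,r)$.

The map $F_j=e^{-H_j/h}F$ satisfies $|F_j|\le e^M$ on $B(z_j,\sqrt h)$, and $|F_j(z_j)|\ge e^{-\epsilon/h}$. By the Schwarz lemma,
$$|F_j(z)-F_j(z_j)|\le2e^M|z-z_j|/\sqrt h.$$
So $|F_j(z)|\ge\frac12e^{-\epsilon/h}$ when $|z-z_j|\le\frac14e^{-M}\sqrt h\,e^{-\epsilon/h}$. For such $z$,
$$h\log|F(z)|\ge\phi(z)-\epsilon-h\log2-\tfrac1{16}hMe^{-2M}\ge\phi(z)-\epsilon-h.$$
These balls cover $\gamma$, so (a) applies. ∎

**The mesh must be exponentially small when $n\ge2$.** Let $\varsigma$ be the Weierstrass sigma function of the lattice $\mathcal L=\sqrt{\pi/2}\,(\mathbb Z+i\mathbb Z)$. The function $|\varsigma(w)|e^{-|w|^2}$ is $\mathcal L$-periodic. After multiplying $\varsigma$ by a constant, we therefore have
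$$c\operatorname{dist}(w,\mathcal L)\le|\varsigma(w)|e^{-|w|^2}\le\tfrac12.$$
Take $\phi(w)=|w|^2$ on $\mathbb C^n$, let $\Gamma$ be the unit cube, and put
$$F(w)=\Big(\prod_{k=1}^n\varsigma(w_k/\sqrt h),\ \tfrac12,\ 0,\dots,0\Big).$$

Then $h\log|F|\le\phi$ everywhere. The bound $h\log|F|\ge\phi-\epsilon$ holds wherever all the $w_k/\sqrt h$ are at distance at least $c^{-1}e^{-\epsilon/(nh)}$ from $\mathcal L$. On each face of the cube, every complex coordinate has a free real direction. So for $h\ll\epsilon\ll1$, these points contain a finite net of $\gamma$ with mesh $C\sqrt h\,e^{-\epsilon/(nh)}$.

However, $F$ has no zeros. The left side of (5) is then a fixed positive number, while the right side is $O(\sqrt\epsilon)$ for $r=\sqrt\epsilon$. So (5) cannot follow from lower bounds on a net of this mesh.
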